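# A short proof of the Ehrenfest-time approximation of critical Hartree wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Carles proved that a semiclassical wave packet of critical size, evolving under the Hartree equation with kernel $\lambda|x|^{-\gamma}$, remains a wave packet with a nonlinear envelope up to times of order $\ln(1/\varepsilon)$. We give a short, self-contained proof of the full theorem. Dispersion is used once, for an explicit quadratic flow, to bound the time integral of one scalar function. The growth bounds and the error bounds then follow from Gronwall's lemma.

## 1. The theorem and what is new

Let $d\ge1$, $\lambda\in\mathbb R$ and $0<\gamma<\min(2,d)$. Put
$$K(x)=\lambda|x|^{-\gamma},\qquad F(f)=(K*|f|^2)f .$$
Let $V\in C^\infty(\mathbb R_+\times\mathbb R^d;\mathbb R)$ satisfy $\partial_x^\beta V\in L^\infty(\mathbb R_+\times\mathbb R^d)$ for all $|\beta|\ge2$. Fix a solution of $\dot x=\xi$, $\dot\xi=-\nabla V(t,x)$. It is global because $\nabla V$ is uniformly Lipschitz in $x$. Set
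$$Q(t)=\nabla^2V(t,x(t)),\qquad S(t)=\int_0^t\Big(\tfrac12|\xi(s)|^2-V(s,x(s))\Big)ds,$$
$$W^\varepsilon(t)f(x)=\varepsilon^{-d/4}f\Big(\frac{x-x(t)}{\sqrt\varepsilon}\Big)e^{i(S(t)+\xi(t)\cdot(x-x(t)))/\varepsilon}.$$
The critical Hartree equation and its envelope equation are
$$i\varepsilon\partial_t\psi^\varepsilon+\tfrac{\varepsilon^2}2\Delta\psi^\varepsilon=V\psi^\varepsilon+\varepsilon^{1+\gamma/2}F(\psi^\varepsilon),\qquad\psi^\varepsilon(0)=W^\varepsilon(0)a,\tag{1}$$
$$i\partial_tu+\tfrac12\Delta u=\tfrac12\big(y\cdot Q(t)y\big)u+F(u),\qquad u(0)=a.\tag{2}$$
We write $\|\cdot\|$ for the $L^2$ norm. The space $\Sigma^k$ consists of the $f$ with $y^\alpha\partial^\beta f\in L^2$ for $|\alpha|+|\beta|\le k$. Finally,
$$\|f\|_{\mathcal H}=\|f\|+\Big\|\Big(\sqrt\varepsilon\nabla-i\frac{\xi(t)}{\sqrt\varepsilon}\Big)f\Big\|+\Big\|\frac{x-x(t)}{\sqrt\varepsilon}f\Big\|.$$

**Theorem** (Cao–Carles [CC, Theorem 1.7]). *Let $a\in\Sigma^3$. Then (2) has a unique solution $u\in C(\mathbb R_+;\Sigma^3)$. Put $\varphi^\varepsilon(t)=W^\varepsilon(t)u(t)$. There are positive constants $C_0,C_1,C_2,\varepsilon_0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $T_\varepsilon=C_2\ln\frac1\varepsilon$, equation (1) has a unique solution $\psi^\varepsilon\in C([0,T_\varepsilon];\Sigma^3)$, and*
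$$\|\psi^\varepsilon(t)-\varphi^\varepsilon(t)\|\le C_0\sqrt\varepsilon\,e^{C_1t},\qquad0\le t\le T_\varepsilon.$$
*In particular, for some $c>0$ this error tends to $0$ uniformly on $[0,c\ln\frac1\varepsilon]$. If $a\in\Sigma^4$, there is $C_3$ such that, with the same $C_1$ and $C_2$,*
$$\|\psi^\varepsilon(t)-\varphi^\varepsilon(t)\|_{\mathcal H}\le C_3\sqrt\varepsilon\,e^{C_1t},\qquad0\le t\le T_\varepsilon.$$

In [CC], $\psi^\varepsilon$ is defined as the unique solution in a Strichartz class. That class contains $C([0,T];\Sigma^3)$ by Sobolev embedding, so it is the same function. The additional hypothesis of [CC] that $\nabla V(t,0)$ is bounded will not be needed.

### Previous work

The linear case is classical [H, CR]. Smooth kernels are treated in [APPP, CC, C2] and power nonlinearities in [CF]; see also the monograph [C3].

The difficulty is to obtain a *single* exponential. The Sobolev norms of $u$ may grow exponentially. Using them as Gronwall coefficients gives a double exponential, and hence only times of order $\ln\ln\frac1\varepsilon$.

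The simplest earlier proof I know is the original one [CC, §§3–5], which follows [CF, C1]. It uses Fujiwara's parametrix [Fu] to get $\varepsilon$-scaled homogeneous and inhomogeneous Strichartz estimates for the potential $V$. These are combined with the Hardy–Littlewood–Sobolev inequality in four stages:

- an $L^2$ Cauchy theory;
- an induction on $k$ for the growth of $\|u\|_{\Sigma^k}$;
- an error estimate on bounded time intervals;
- a long-time bootstrap on a space-time norm of the error, followed by space-time estimates for its derivatives and moments.

### What is new

The contribution is the proof, which rests on three changes.

1. **Only the quadratic flow needs to disperse.** We view the exact equation as the envelope equation plus a source, which only has to stay bounded in $L^2$. This removes the parametrix. The envelope is then the case $\varepsilon=0$ of the estimate for the exact solution.
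2. **One scalar function controls every estimate.** In a suitable space $X=L^2\cap L^r$, any two factors of the nonlinearity can be measured in $X$, leaving the third and the result in $L^2$. So it suffices to bound the time integral of the squared $X$ norm of the solution. This removes Hardy–Littlewood–Sobolev, admissible pairs, the bounded-time stage and all space-time estimates of the error.
3. **Higher regularity follows from the $L^2$ Lipschitz bound.** A frequency cut-off replaces the induction on $k$.

What remains of the dispersive theory is Lemma 3, a weak Strichartz inequality, which we prove in full. Section 5 shows that the proof also covers non-homogeneous kernels.

Several ingredients are known. The moving frame is that of [CF, CC]. Using mass conservation to get uniform bounds on time intervals of fixed length goes back to [Ts] and is central in [C1, CF, CC]. Lemma 3 combines the classical lens transform (see [C1]) with the usual duality argument [GV, Y]. The cut-off argument is a form of nonlinear interpolation [Ta].

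We assume only textbook analysis and the following standard equivalence of norms [BT, YZ]. With $N=1-\Delta+|y|^2$ and $D=-i\nabla$,
$$\|f\|_{\Sigma^k}:=\|N^{k/2}f\|\simeq\sum_{|\alpha|+|\beta|\le k}\|y^\alpha\partial^\beta f\|\simeq\|f\|+\big\||y|^kf\big\|+\big\||D|^kf\big\|.\tag{3}$$

**Constants.** Below, $C$ may depend on $d,\gamma,\lambda$, the regularity index $k$, the bounds on the derivatives of $V$, and $\|a\|$. It never depends on $\varepsilon$, on time, or on higher norms of $a$.

## 2. The moving frame

For $0\le\varepsilon\le1$ put
$$V^\varepsilon(t,y)=\int_0^1(1-\sigma)\,y\cdot\nabla^2V\big(t,x(t)+\sigma\sqrt\varepsilon y\big)y\,d\sigma,\qquad H^\varepsilon(t)=-\tfrac12\Delta+V^\varepsilon .$$
By Taylor's formula,
$$\varepsilon V^\varepsilon=V(t,x(t)+\sqrt\varepsilon y)-V(t,x(t))-\sqrt\varepsilon\,y\cdot\nabla V(t,x(t)).$$
The equations for $x,\xi,S$ and the homogeneity of $K$ therefore give
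$$\big(i\varepsilon\partial_t+\tfrac{\varepsilon^2}2\Delta-V\big)W^\varepsilon v=\varepsilon W^\varepsilon(i\partial_t-H^\varepsilon)v,\qquad\varepsilon^{\gamma/2}F(W^\varepsilon v)=W^\varepsilon F(v).$$
So the substitution $\psi^\varepsilon=W^\varepsilon u^\varepsilon$ turns (1) into
$$i\partial_tu^\varepsilon=H^\varepsilon u^\varepsilon+F(u^\varepsilon),\qquad u^\varepsilon(0)=a.\tag{4}$$
For $\varepsilon=0$ this is (2), so $u^0=u$.

The map $W^\varepsilon(t)$ is unitary on $L^2$ and is an isomorphism of each $\Sigma^k$. Also $\|W^\varepsilon f\|_{\mathcal H}=\|f\|+\|\nabla f\|+\|yf\|$. Our task is thus to estimate $u^\varepsilon-u^0$ in $L^2$ and in $\Sigma^1$.

The remainder $R^\varepsilon=V^\varepsilon-V^0$ satisfies $|R^\varepsilon|\le C\sqrt\varepsilon|y|^3$ and $|\nabla R^\varepsilon|\le C\sqrt\varepsilon|y|^2$. Hence
$$\|R^\varepsilon f\|_{\Sigma^j}\le C\sqrt\varepsilon\,\|f\|_{\Sigma^{j+3}},\qquad j=0,1.\tag{5}$$

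We use the usual linear energy estimate (compare [MR]). The appendix recalls its proof.

**Lemma 1.** *The family $H^\varepsilon(t)$ generates a unitary propagator $U^\varepsilon(t,s)$ on $L^2$. It is strongly continuous on every $\Sigma^k$, with norm at most $e^{c_k|t-s|}$, where $c_k\ge0$ is independent of $\varepsilon\in[0,1]$.*

Suppose that $i\partial_tv=H^\varepsilon v+g$, where $v,g$ are continuous in $\Sigma^k$ and $\|g\|_{\Sigma^k}\le\mu(t)\|v\|_{\Sigma^k}+b(t)$ with $\mu,b\ge0$. Duhamel's formula and Gronwall's lemma, applied to $e^{-c_kt}\|v(t)\|_{\Sigma^k}$, give
$$\|v(t)\|_{\Sigma^k}\le\Big(\|v(0)\|_{\Sigma^k}+\int_0^tb\Big)\exp\Big(c_kt+\int_0^t\mu\Big).\tag{6}$$

## 3. The controlling norm

Since $\gamma<\min(2,d)$, we can fix $p$ with $\max(1,d/2)<p<d/\gamma$. Then $K\in L^p+L^\infty$. Define $r\in(2,\infty)$ and $\theta\in(0,1)$ by
$$\frac1r=\frac12-\frac1{2p},\qquad\theta=\frac d{2p}=d\Big(\frac12-\frac1r\Big).$$
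Let $X=L^2\cap L^r$, with $\|f\|_X=\|f\|+\|f\|_{L^r}$. As $\theta<1$, Sobolev's inequality gives $\|f\|_X\le C\|f\|_{\Sigma^1}$.

**Lemma 2.** *Whenever the right-hand sides are finite,*
$$\|F(f)-F(g)\|\le C\big(\|f\|_X^2+\|g\|_X^2\big)\|f-g\|,\tag{7}$$
$$\|F(f)-F(g)\|_{\Sigma^1}\le C\big(\|f\|_X^2+\|g\|_X^2\big)\|f-g\|_{\Sigma^1}+C\big(\|f\|_{\Sigma^2}^2+\|g\|_{\Sigma^2}^2\big)\|f-g\|,\tag{8}$$
$$\|F(f)\|_{\Sigma^k}\le C\|f\|_X^2\|f\|_{\Sigma^k}\qquad(k\ge0).\tag{9}$$
*For $k\ge1$, $F$ is Lipschitz on bounded subsets of $\Sigma^k$.*

*Proof.* Let $\Lambda(f_1,f_2,f_3)=\big(K*(f_1\bar f_2)\big)f_3$. We claim that
$$\|\Lambda(f_1,f_2,f_3)\|\le C\|f_j\|\prod_{l\ne j}\|f_l\|_X\qquad\text{for each }j=1,2,3.\tag{10}$$
For the bounded part of $K$ this is the Cauchy–Schwarz inequality. For the part $K_1\in L^p$, the inequalities of Young and Hölder give
$$\|K_1*(fg)\|_{L^\infty}\le C\|f\|_{L^r}\|g\|_{L^r},\qquad\|K_1*(fg)\|_{L^{2p}}\le C\|f\|\,\|g\|_{L^r}.$$
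The first bound settles $j=3$. The second settles $j=1,2$, since $\frac1{2p}+\frac1r=\frac12$.

With $w=f-g$ we have
$$F(f)-F(g)=\Lambda(w,f,f)+\Lambda(g,w,f)+\Lambda(g,g,w),$$
so (10) gives (7). For (8), apply $\partial_j$ or $y_j$ to this identity. The derivative distributes over the three arguments, and $y_j$ falls on the third. In each resulting term, use (10) with the argument containing $w$ in $L^2$. Then (8) follows from $\|h\|_X+\|\partial_jh\|_X+\|y_jh\|_X\le C\|h\|_{\Sigma^2}$.

For (9), the bounds on $F(f)$ and on $|y|^kF(f)=\Lambda(f,f,|y|^kf)$ are cases of (10). By (3), it remains to bound $|D|^kF(f)$ for $k\ge1$.

Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\eta|\le1$ and to $0$ for $|\eta|\ge2$. For $\rho>0$ let $f_\rho=\chi(D/\rho)f$. Young's inequality gives $\|f_\rho\|_X\le C\|f\|_X$ uniformly in $\rho$. Fourier supports add under products and are not enlarged by convolution, so $F(f_\rho)$ has Fourier support in $|\eta|\le6\rho$. By (7),
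$$\|\mathbf 1_{|D|>6\rho}F(f)\|\le\|F(f)-F(f_\rho)\|\le C\|f\|_X^2\,\|\mathbf 1_{|D|>\rho}f\|.$$
Square this and integrate against $2k\rho^{2k-1}d\rho$ on $(0,\infty)$. By Plancherel and Fubini, we get
$$6^{-k}\big\||D|^kF(f)\big\|\le C\|f\|_X^2\big\||D|^kf\big\|,$$
which proves (9).

Finally, for $k\ge1$, (9) gives $\|F(f)\|_{\Sigma^k}\le C\|f\|_{\Sigma^k}^3$. By polarization, the symmetrization of the real-trilinear map $\Lambda$ is bounded on $\Sigma^k$. This gives the Lipschitz property. ∎

**Lemma 3.** *There is $\delta_0\in(0,1]$ such that, for all $s\ge0$, $0<\delta\le\delta_0$ and $f\in\Sigma^1$,*
$$\Big(\int_s^{s+\delta}\|U^0(t,s)f\|_X^2\,dt\Big)^{1/2}\le C\delta^{(1-\theta)/2}\|f\|.$$

*Proof.* Let the matrix $Y(t)$ solve $\ddot Y+QY=0$, $Y(s)=I$, $\dot Y(s)=0$. Since $Q$ is bounded, there is $\delta_0\in(0,1]$, independent of $s$, such that $|Y-I|\le\frac12$ in operator norm on $[s,s+\delta_0]$. On this interval put
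$$\Gamma=\dot YY^{-1},\qquad G(t)=\int_s^tY^{-1}(Y^{-1})^{\mathsf T}d\tau\ \ge\ \tfrac49(t-s)I.$$
We have $\dot\Gamma+\Gamma^2+Q=0$ and $\Gamma(s)=0$, so $\Gamma$ is symmetric by uniqueness. The phase
$$\phi=\tfrac12y\cdot\Gamma y+\eta\cdot Y^{-1}y-\tfrac12\eta\cdot G\eta$$
satisfies $\partial_t\phi+\frac12|\nabla\phi|^2+\frac12y\cdot Qy=0$ and $\Delta\phi=\operatorname{tr}\Gamma=\partial_t\ln\det Y$. Hence $(\det Y)^{-1/2}e^{i\phi}$ solves $i\partial_tv=H^0v$, and it equals $e^{i\eta\cdot y}$ at time $s$. Superposing these solutions gives, for Schwartz $f$,
$$U^0(t,s)f(y)=(\det Y)^{-1/2}e^{iy\cdot\Gamma y/2}\big(e^{-iD\cdot GD/2}f\big)(Y^{-1}y).$$
The operator $e^{-iD\cdot GD/2}$ is convolution with a function of modulus $\det(2\pi G)^{-1/2}$. Thus $\|U^0(t,s)\|_{L^1\to L^\infty}\le C(t-s)^{-d/2}$. Interpolating with unitarity, and taking adjoints when $t<s$, we obtain
$$\|U^0(t,s)\|_{L^{r'}\to L^r}\le C|t-s|^{-\theta},\qquad0<|t-s|\le\delta_0.$$

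Now let $J=(s,s+\delta)$ and $g\in C_c^\infty(J\times\mathbb R^d)$. Expanding the square,
$$\Big\|\int_JU^0(s,t)g(t)\,dt\Big\|^2\le C\iint_{J^2}\frac{\|g(t)\|_{L^{r'}}\|g(\tau)\|_{L^{r'}}}{|t-\tau|^\theta}\,dt\,d\tau\le C\delta^{1-\theta}\int_J\|g(t)\|_{L^{r'}}^2dt.$$
The last step uses only $2\alpha\beta\le\alpha^2+\beta^2$ and $\theta<1$. By duality, this is the asserted bound for the $L^r$ part of the norm. The $L^2$ part contributes $\delta^{1/2}\|f\|$. ∎

## 4. Proof of the theorem

Let $0\le\varepsilon\le1$. By Lemmas 1 and 2 and Picard iteration, (4) has a unique maximal solution $u^\varepsilon$ that is continuous in $\Sigma^3$. It can be continued as long as its $\Sigma^3$ norm stays bounded. If $a\in\Sigma^4$, the same holds in $\Sigma^4$, and the two solutions agree where both exist. Since $V^\varepsilon$ and $K$ are real, $\|u^\varepsilon(t)\|=\|a\|$.

The controlling function is
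$$m^\varepsilon(t)=\|u^\varepsilon(t)\|_X^2,$$
which is continuous in $t$. In Steps 1 and 2 we work on an interval of existence $[0,T]$ on which
$$\sqrt\varepsilon\,\|u^\varepsilon(t)\|_{\Sigma^3}\le1.\tag{11}$$
For $\varepsilon=0$ this is no restriction.

**Step 1: the integral of $m^\varepsilon$ grows at most linearly.** Write (4) as
$$i\partial_tu^\varepsilon=H^0u^\varepsilon+g,\qquad g=F(u^\varepsilon)+R^\varepsilon u^\varepsilon.$$
Here $g$ is continuous in $\Sigma^1$, because $|R^\varepsilon|\le C|y|^2$ and $|\nabla R^\varepsilon|\le C|y|$. By (5), (11), (9) with $k=0$, and conservation of mass, $\|g\|\le C(1+m^\varepsilon)$.

Let $\delta\le\delta_0$ and $0\le s\le t\le\min(s+\delta,T)$, and put $M(t)=\int_s^tm^\varepsilon$. Use Duhamel's formula for $U^0$ starting at time $s$. Minkowski's inequality and Lemma 3 give
$$M(t)^{1/2}\le C\delta^{(1-\theta)/2}\Big(\|a\|+\int_s^t\|g\|\Big)\le C_*\delta^{(1-\theta)/2}\big(1+M(t)\big).$$
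Fix $\delta$ so that $C_*\delta^{(1-\theta)/2}<\frac12$. Then $M(t)=1$ is impossible. Since $M$ is continuous and $M(s)=0$, we have $M(t)<1$. Summing over consecutive intervals of length $\delta$ yields
$$\int_0^tm^\varepsilon\le1+t/\delta,\qquad0\le t\le T.\tag{12}$$

**Step 2: the norms grow at most exponentially.** Apply (6) to (4). By (9) we may take $\mu=Cm^\varepsilon$ and $b=0$. With (12), this gives
$$\|u^\varepsilon(t)\|_{\Sigma^k}\le e^{L(1+t)}\|a\|_{\Sigma^k},\qquad0\le t\le T.\tag{13}$$
This holds for $k=3$. If $a\in\Sigma^4$, it also holds for $k=4$ as long as the $\Sigma^4$ solution exists. We choose one $L>0$ for both values of $k$. It depends on $a$ only through $\|a\|$.

**Step 3: these bounds last until the Ehrenfest time.** For $\varepsilon=0$, (13) excludes blow-up. So $u=u^0$ is global and satisfies (12) and (13) for all $t\ge0$.

Now put $C_2=1/(4L)$, so that $e^{LT_\varepsilon}=\varepsilon^{-1/4}$. Choose $\varepsilon_0\in(0,1)$ with $\varepsilon_0^{1/4}e^L\|a\|_{\Sigma^3}\le\frac12$, and let $0<\varepsilon\le\varepsilon_0$. Condition (11) holds at $t=0$. If it holds on $[0,T]$ with $T\le T_\varepsilon$, then (13) improves it there to
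$$\sqrt\varepsilon\,\|u^\varepsilon(t)\|_{\Sigma^3}\le\varepsilon^{1/4}e^L\|a\|_{\Sigma^3}\le\tfrac12.$$
By continuity and the continuation criterion, $u^\varepsilon$ exists on $[0,T_\varepsilon]$ and satisfies (11)–(13) there. If $a\in\Sigma^4$, (13) also excludes blow-up in $\Sigma^4$ on this interval.

**Step 4: the error.** The difference $w=u^\varepsilon-u^0$ satisfies
$$i\partial_tw=H^0w+F(u^\varepsilon)-F(u^0)+R^\varepsilon u^\varepsilon,\qquad w(0)=0.$$
We apply (6) twice on $[0,T_\varepsilon]$, with $\mu=C(m^\varepsilon+m^0)$. By (12), $\int_0^t\mu\le C(1+t)$.

For $k=0$, (5) and (7) allow $b=C\sqrt\varepsilon\|u^\varepsilon\|_{\Sigma^3}$. By (13),
$$\|w(t)\|\le C\sqrt\varepsilon\,\|a\|_{\Sigma^3}\,e^{Ct}.\tag{14}$$
For $k=1$ and $a\in\Sigma^4$, (5) and (8) allow
$$b=C\sqrt\varepsilon\|u^\varepsilon\|_{\Sigma^4}+C\big(\|u^\varepsilon\|_{\Sigma^2}^2+\|u^0\|_{\Sigma^2}^2\big)\|w\|.$$
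By (13) and (14),
$$\|w(t)\|_{\Sigma^1}\le C\sqrt\varepsilon\,\big(\|a\|_{\Sigma^4}+\|a\|_{\Sigma^3}^3\big)e^{Ct}.\tag{15}$$

The rates in (14) and (15), like $C_2$, depend on $a$ only through $\|a\|$. Let $C_1$ be the larger rate. Since $\psi^\varepsilon-\varphi^\varepsilon=W^\varepsilon w$, both estimates of the theorem follow, with the same $C_1$ and $C_2$. For $c=\min(C_2,1/(4C_1))$, the error is $O(\varepsilon^{1/4})$ uniformly on $[0,c\ln\frac1\varepsilon]$. ∎

## 5. A by-product: other kernels

After the change of variables, we used only that $K$ is real and lies in $L^p+L^\infty$, with $\max(1,d/2)<p<\infty$. So the kernel in (4) may depend on $\varepsilon$.

**Proposition.** *In (4), replace $K$ by real kernels $K^\varepsilon$, $0\le\varepsilon\le1$, that are bounded in $L^p+L^\infty$. Put $\kappa_\varepsilon=\|K^\varepsilon-K^0\|_{L^p+L^\infty}$. Then the two error estimates of the theorem hold for $W^\varepsilon(u^\varepsilon-u^0)$, with $\sqrt\varepsilon$ replaced by $\sqrt\varepsilon+\kappa_\varepsilon$.*

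*Proof.* Steps 1–3 involve one value of $\varepsilon$ at a time and are unchanged. In Step 4 there is one more source term, $\big((K^\varepsilon-K^0)*|u^\varepsilon|^2\big)u^\varepsilon$. The constant in (9) is proportional to the norm of the kernel, so the $\Sigma^1$ norm of this term is at most $C\kappa_\varepsilon\|u^\varepsilon\|_{\Sigma^1}^3$. Add this to $b$ and use (13). ∎

There are two immediate applications.

- **Subcritical coupling.** If the coupling in (1) is $\varepsilon^\alpha$ with $\alpha>1+\gamma/2$, take $K^\varepsilon=\varepsilon^{\alpha-1-\gamma/2}K$ and $K^0=0$. This recovers [CC, Proposition 1.6].
- **Non-homogeneous kernels.** Replace $K$ in (1) by a real kernel $\mathcal K$ with $|\mathcal K(x)-K(x)|\lesssim1+|x|^{\nu-\gamma}$, where $0<\nu\le\gamma$. Then $K^\varepsilon(y)=\varepsilon^{\gamma/2}\mathcal K(\sqrt\varepsilon y)$ and $K^0=K$ give $\kappa_\varepsilon=O(\varepsilon^{\nu/2})$. The theorem holds with the same envelope and with $\varepsilon^{\min(1,\nu)/2}$ in place of $\sqrt\varepsilon$. For a single packet and $0<\gamma<\min(2,d)$, this confirms the expectation stated in [CC, Remark 1.8].

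## Appendix: proof of Lemma 1

Say that an operator has *degree at most $n$* if it is a finite sum of terms $b(t,y)y^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le n$, where $b$ and all its $y$-derivatives are bounded uniformly in $t,y,\varepsilon$. Degrees add under composition and are preserved by adjoints.

The operators $N$ and $H=H^\varepsilon(t)$ have degree at most $2$. Since $\nabla V^\varepsilon=\int_0^1\nabla^2V(t,x(t)+\sigma\sqrt\varepsilon y)y\,d\sigma$, so does
$$[N,H]=2(y-\nabla V^\varepsilon)\cdot\nabla+d-\Delta V^\varepsilon.$$
Thus $[N^k,H]=\sum_{j<k}N^j[N,H]N^{k-1-j}$ has degree at most $2k$. Splitting each of its terms into two factors of degree at most $k$ gives
$$|\langle[N^k,H]f,f\rangle|\le2c_k\|f\|_{\Sigma^k}^2.$$

Let $P_n=\mathbf 1_{N\le n}$, a projection of finite rank. For Schwartz $f$, solve the linear ODE $i\dot f_n=P_nHf_n$, $f_n(s)=P_nf$, in the range of $P_n$. Since $P_n$ commutes with $N$,
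$$\Big|\frac d{dt}\|f_n\|_{\Sigma^k}^2\Big|=|\langle[N^k,H]f_n,f_n\rangle|\le2c_k\|f_n\|_{\Sigma^k}^2.$$
So $\|f_n(t)\|_{\Sigma^k}\le e^{c_k|t-s|}\|f\|_{\Sigma^k}$ for all $k$. By the equation, $\dot f_n$ is also bounded in every $\Sigma^k$, locally uniformly in time.

The embeddings $\Sigma^{k+1}\subset\Sigma^k$ are compact. By Ascoli's theorem, a subsequence converges to a Schwartz-valued solution of $i\partial_tv=Hv$, $v(s)=f$, with the same bounds. Such solutions conserve the $L^2$ norm and are therefore unique. This defines $U^\varepsilon(t,s)$ on Schwartz functions and gives the group law. It extends to each $\Sigma^k$ by density, with the stated bound and strong continuity. ∎
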